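\documentclass[12pt]{article}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\covol}{covol}
\newcommand{\ghat}{\widehat{G}}
\newcommand{\cD}{\mathcal{D}_E}
\newcommand{\AP}{\mathcal{A}(G)}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the characterizing equations for generalized shift-invariant frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uhr and Lemvig characterized dual and Parseval generalized shift-invariant frames on locally compact abelian groups under an unconditional convergence property. We give a short, self-contained proof of their theorem. It treats both cases at once and uses neither the Bohr compactification nor the approximation and uniqueness theorems for almost periodic functions. Their lower bounds for the Calder\'on sum and the system bandwidth follow from the same formula, and a covering argument gives their orthonormal bases of arbitrarily small bandwidth. We also show that almost periodicity alone makes the characterizing equations sufficient.
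\end{abstract}

\section{The problem}

\subsection{Terminology}

Let $G$ be a second countable locally compact abelian (LCA) group with a fixed Haar measure, and write $T_xf=f(\cdot-x)$. By a \emph{lattice} we mean a discrete subgroup $\Gamma$ with $G/\Gamma$ compact. The measure of a fundamental domain of $\Gamma$ is denoted by $\covol(\Gamma)$.

Given a nonempty countable family of lattices $\mathcal{G}=(\Gamma_j)_{j\in J}$ and functions $g_j\in L^2(G)$, one calls $(T_\gamma g_j)_{j\in J,\gamma\in\Gamma_j}$ a \emph{generalized shift-invariant} (GSI) system \cite{HLW,RS,KL}. With $b_j=1/\covol(\Gamma_j)$, its \emph{bandwidth} and its \emph{Calder\'on sum} are
\[
 BW(\mathcal{G})=\sum_{j\in J}b_j
 \qquad\text{and}\qquad
 C_g(\omega)=\sum_{j\in J}b_j\,|\hat g_j(\omega)|^2 .
\]
The system is a \emph{frame} with bounds $0<A\le B<\infty$ if
\[
 A\|f\|^2\le\sum_{j,\gamma}|\langle f,T_\gamma g_j\rangle|^2\le B\|f\|^2
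 \qquad\text{for all } f\in L^2(G).
\]
It is a \emph{Parseval frame} if one can take $A=B=1$, and a \emph{Bessel system} if the upper estimate holds. Two Bessel systems $(T_\gamma g_j)$ and $(T_\gamma h_j)$ over the same lattices define a bounded operator
\[
 Sf=\sum_{j,\gamma}\langle f,T_\gamma g_j\rangle\,T_\gamma h_j ,
\]
and they are \emph{dual frames} if $S=I$. The Parseval frames are exactly the systems that are dual to themselves.

\subsection{Purpose of this paper}

The main theorem of F\"uhr and Lemvig \cite[Theorems 3.11 and 3.12]{FL} says that, under a hypothesis called the dual $1$-UCP, duality is equivalent to the equations
\begin{equation}\label{eq:t}
 t_\alpha(\omega):=\sum_{j\in J:\ \alpha\in\Gamma_j^\perp}
 b_j\,\overline{\hat g_j(\omega)}\,\hat h_j(\omega+\alpha)=\delta_{\alpha,0}
 \qquad\text{for a.e. }\omega\in\ghat ,
\end{equation}
where $\alpha$ runs through $\bigcup_j\Gamma_j^\perp$. Earlier versions \cite{HLW,KL,JL} assumed local integrability conditions, which are stronger. The later papers \cite{LV,RGFS} carry the framework of \cite{FL} over to co-compact subgroups.

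The method goes back to Laugesen \cite{La1,La2} and studies the function $w_f(x)=\langle ST_xf,T_xf\rangle$. The proof in \cite{FL} quotes two results from \cite{HLW,KL,JL}: a trigonometric expansion of the summands of $w_f$, and an upper bound for $C_g$. It then extends $w_f$ to the Bohr compactification of $G$ and applies the uniqueness theorem for Fourier coefficients there.

Our observation is that the last part is unnecessary. The substance of the uniqueness theorem is that every almost periodic function can be approximated by trigonometric polynomials. For $w_f$, the dual $1$-UCP already supplies an approximation in the mean, and this suffices: if $v=w_f-\|f\|^2$ is orthogonal to the characters, then pairing $v$ with its approximants shows that $|v|^2$ has mean zero (Lemma~\ref{lem:mean}). The upper bound for $C_g$ needs no separate argument either, since it is read off from the constant term of the expansion. What remains is one application of Parseval's identity and a few lines about the mean. We keep the function $w_f$, its expansion, and the final polarization step of \cite{JL,FL}, and we prove all three lemmas that we use.

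The characterization is Theorem~\ref{thm:main}. Corollary~\ref{cor:nec} and Theorem~\ref{thm:onb} recover the results of \cite{FL} on Calder\'on sums and bandwidth. Section~\ref{sec:ext}, on which nothing else depends, weakens the hypothesis for one implication.

\section{Conventions for LCA groups}

The dual group $\ghat$ is written additively, and $\omega(x)$ is the value of $\omega\in\ghat$ at $x\in G$. The Haar measure $\mu$ on $\ghat$ is normalized so that the Fourier transform is unitary. We have $\widehat{T_xf}(\omega)=\overline{\omega(x)}\hat f(\omega)$. We use the following textbook facts; see \cite{HR,Ru} for the first two.

\begin{itemize}
\item[(F1)] \emph{Fourier series.} The annihilator $\Gamma^\perp$ of a lattice $\Gamma$ is a lattice in $\ghat$. A Borel fundamental domain $\Omega$ of $\Gamma^\perp$ has measure $b=1/\covol(\Gamma)$, and the functions $\omega\mapsto b^{-1/2}\omega(\gamma)$, $\gamma\in\Gamma$, form an orthonormal basis of $L^2(\Omega)$.

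\item[(F2)] \emph{The mean.} Let $\AP$ be the space of \emph{almost periodic} functions, that is, bounded continuous functions on $G$ whose translates form a totally bounded set in the uniform norm. Directly from this definition, $\AP$ is an algebra that contains the characters and is closed under conjugation and absolute values. The mean $M$ is a positive, translation-invariant linear functional on $\AP$ with $M(1)=1$.

\item[(F3)] \emph{Polarization.} A bounded operator on a complex Hilbert space is zero if its quadratic form vanishes on a dense subspace.
\end{itemize}

Positivity gives $|M(u)|\le M(|u|)$. Invariance gives $M(\alpha)=\alpha(x)M(\alpha)$ for $\alpha\in\ghat$ and $x\in G$, so $M(\alpha)=\delta_{\alpha,0}$. Hence the coefficient of $\alpha$ in a trigonometric polynomial $p$ is $M(p\overline\alpha)$.

Fix a closed null set $E\subset\ghat$. Let $\cD$ be the space of those $f\in L^2(G)$ for which $\hat f$ is bounded and vanishes outside a compact subset of $\ghat\setminus E$. Every set of positive measure contains a compact set $K\subset\ghat\setminus E$ of positive measure. Therefore $\cD$ is dense in $L^2(G)$, and an a.e.\ upper or lower bound for a nonnegative function can be checked by integrating over such sets $K$.

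\section{Averaging GSI systems over translations}

\subsection{The trigonometric expansion}

Choose finite sets $J_1\subset J_2\subset\cdots$ with union $J$. For $f\in\cD$ put
\[
 w_{f,j}(x)=\sum_{\gamma\in\Gamma_j}\langle T_xf,T_\gamma g_j\rangle\langle T_\gamma h_j,T_xf\rangle ,
 \qquad
 w_f^n=\sum_{j\in J_n}w_{f,j}.
\]
Let $t_\alpha^n$ be the part of the sum in \eqref{eq:t} with $j\in J_n$. We allow every $\alpha\in\ghat$; for $\alpha\notin\bigcup_j\Gamma_j^\perp$ the sum is empty and \eqref{eq:t} holds trivially.

The first lemma is the usual periodization formula, compare \cite[Lemma 2.2]{HLW} and \cite[Lemma 3.4]{KL}.

\begin{lemma}\label{lem:exp}
For $f\in\cD$, each $w_{f,j}$ is a trigonometric polynomial, and
\begin{equation}\label{eq:coef}
 M(w_f^n\,\overline\alpha)=\int_{\ghat}t_\alpha^n(\omega)\,\hat f(\omega)\overline{\hat f(\omega+\alpha)}\,d\omega
 \qquad\text{for all }\alpha\in\ghat .
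\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and $x$, and let $\Omega$ be a fundamental domain of $\Gamma_j^\perp$. Let $\hat f$ vanish outside the compact set $K$. The functions $\varphi=\widehat{T_xf}\,\overline{\hat g_j}$ and $\psi=\widehat{T_xf}\,\overline{\hat h_j}$ belong to $L^2(\ghat)$ and vanish outside $K$. The set $F=\Gamma_j^\perp\cap(K-K)$ is finite, and a coset of $\Gamma_j^\perp$ meets $K$ in at most $\#F$ points. So $P\varphi=\sum_{\alpha\in\Gamma_j^\perp}\varphi(\cdot+\alpha)$ belongs to $L^2(\Omega)$, and
\[
 \langle T_xf,T_\gamma g_j\rangle=\int_{\ghat}\varphi(\omega)\,\omega(\gamma)\,d\omega
 =\int_\Omega P\varphi(\omega)\,\omega(\gamma)\,d\omega\qquad(\gamma\in\Gamma_j).
\]
The same holds with $h_j$ and $\psi$. Parseval's identity for the basis in (F1) gives
\begin{align*}
 w_{f,j}(x)&=b_j\int_\Omega P\varphi\,\overline{P\psi}\,d\mu
 =b_j\int_{\ghat}\varphi\,\overline{P\psi}\,d\mu\\
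 &=\sum_{\alpha\in F}\alpha(x)\int_{\ghat}b_j\,\overline{\hat g_j(\omega)}\,\hat h_j(\omega+\alpha)\,
 \hat f(\omega)\overline{\hat f(\omega+\alpha)}\,d\omega .
\end{align*}
The last integral vanishes for $\alpha\in\Gamma_j^\perp\setminus F$. Summing over $j\in J_n$ proves \eqref{eq:coef}.
\end{proof}

The next bound is from \cite{HLW,KL,JL}. That averaging yields it is remarked in \cite{FL}.

\begin{lemma}\label{lem:upper}
If $(T_\gamma g_j)$ is a Bessel system with bound $B$, then $C_g\le B$ a.e.
\end{lemma}

\begin{proof}
Take $h_j=g_j$ and $\hat f=\mathbf{1}_K$ with $K\subset\ghat\setminus E$ compact. By \eqref{eq:coef} with $\alpha=0$ and monotone convergence,
\begin{equation}\label{eq:cal}
 \int_KC_g\,d\mu=\lim_nM(w_f^n).
\end{equation}
The Bessel inequality gives $w_f^n\le B\|f\|^2=B\mu(K)$, and the claim follows.
\end{proof}

\subsection{Convergence in the mean}

We can now state the hypothesis of \cite[Definition 3.8]{FL}.

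\begin{definition}\label{def:ucp}
The systems $(T_\gamma g_j)$ and $(T_\gamma h_j)$ have the \emph{dual $1$-unconditional convergence property} (dual $1$-UCP) if, for every $f\in\cD$,
\begin{itemize}
\item[(U1)] the pointwise sum $w_f=\sum_{j\in J}w_{f,j}$ exists and is almost periodic;
\item[(U2)] $M\bigl(\bigl|w_f-\sum_{j\in J'}w_{f,j}\bigr|\bigr)\to0$ along the finite sets $J'\subset J$, ordered by inclusion.
\end{itemize}
When $h_j=g_j$ for all $j$, this is called the \emph{$1$-UCP}.
\end{definition}

In particular, (U2) gives $M(|w_f-w_f^n|)\to0$. The following lemma takes the place of the Fourier analysis of almost periodic functions. Part (a) is classical, and we include its proof.

\begin{lemma}\label{lem:mean}
\begin{itemize}
\item[(a)] If $u\in\AP$ satisfies $u\ge0$ and $M(u)=0$, then $u=0$.
\item[(b)] Let $v\in\AP$, and let $p_n$ be trigonometric polynomials with $M(|v-p_n|)\to0$. Then $v=0$ if and only if $M(p_n\overline\alpha)\to0$ for every $\alpha\in\ghat$.
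\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $\epsilon>0$, choose $y_1,\dots,y_N$ so that every translate of $u$ is uniformly within $\epsilon$ of some $T_{y_k}u$. For all $x,z\in G$ we then have
\[
 u(z)=T_{x-z}u(x)\le\epsilon+\sum_{k=1}^NT_{y_k}u(x).
\]
Taking the mean in $x$ gives $u(z)\le\epsilon+NM(u)=\epsilon$.

(b) We have $M(p_n\overline\alpha)\to M(v\overline\alpha)$, so these limits vanish if $v=0$. Conversely, if they all vanish, then $M(v\,\overline{p_n})=0$ for every $n$, and therefore
\[
 M(|v|^2)=M\bigl(v\,\overline{(v-p_n)}\bigr)\le\|v\|_\infty\,M(|v-p_n|)\longrightarrow0 .
\]
Now apply (a) to $|v|^2$.
\end{proof}

\subsection{The characterization of dual and Parseval frames}

The two alternatives in the next statement are Theorems 3.11 and 3.12 of \cite{FL}. In the second, no Bessel bound is assumed, and (i) means that $(T_\gamma g_j)$ is a Parseval frame.

\begin{theorem}[F\"uhr--Lemvig]\label{thm:main}
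Let $(T_\gamma g_j)$ and $(T_\gamma h_j)$ have the dual $1$-UCP. Assume that both are Bessel systems, or that $h_j=g_j$ for all $j$. The following are equivalent:
\begin{itemize}
\item[(i)] the two systems are dual frames for $L^2(G)$;
\item[(ii)] $t_\alpha=\delta_{\alpha,0}$ a.e.\ for every $\alpha\in\bigcup_j\Gamma_j^\perp$.
\end{itemize}
If they hold, then the series in \eqref{eq:t} converge absolutely a.e.
\end{theorem}

\begin{proof}
We may assume that $C_g$ and $C_h$ are essentially bounded. Indeed, if (i) or (ii) holds, then either both systems are Bessel and Lemma~\ref{lem:upper} applies, or $h_j=g_j$ and (ii) gives $C_g=t_0=1$. By the Cauchy--Schwarz inequality,
\[
 \sum_{j\in J}b_j\,|\hat g_j(\omega)\hat h_j(\omega+\alpha)|\le C_g(\omega)^{1/2}\,C_h(\omega+\alpha)^{1/2}.
\]
So the series $t_\alpha$ converges absolutely, and $t_\alpha^n\to t_\alpha$ boundedly a.e. Dominated convergence in \eqref{eq:coef} gives, for $f\in\cD$ and $\alpha\in\ghat$,
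\begin{equation}\label{eq:lim}
 \lim_nM\bigl((w_f^n-\|f\|^2)\,\overline\alpha\bigr)
 =\int_{\ghat}\bigl(t_\alpha(\omega)-\delta_{\alpha,0}\bigr)\,\hat f(\omega)\overline{\hat f(\omega+\alpha)}\,d\omega .
\end{equation}
The right-hand side is the quadratic form, evaluated at $\hat f$, of the bounded operator $\varphi\mapsto T_\alpha\bigl((t_\alpha-\delta_{\alpha,0})\varphi\bigr)$ on $L^2(\ghat)$. By (F3), condition (ii) holds if and only if all the limits \eqref{eq:lim} vanish. By Lemma~\ref{lem:mean}(b), applied to $v=w_f-\|f\|^2$ and $p_n=w_f^n-\|f\|^2$, this happens if and only if
\begin{equation}\label{eq:const}
 w_f(x)=\|f\|^2\qquad\text{for all } f\in\cD\text{ and } x\in G .
\end{equation}

For Bessel systems we have $w_f(x)=\langle ST_xf,T_xf\rangle$, so (F3) shows that \eqref{eq:const} is equivalent to $S=I$. This also settles the case $h_j=g_j$, because there both (i) and \eqref{eq:const} imply the Bessel property. Indeed, \eqref{eq:const} at $x=0$ bounds every finite partial sum of $\sum_{j,\gamma}|\langle f,T_\gamma g_j\rangle|^2$ by $\|f\|^2$ on $\cD$, and hence on $L^2(G)$ by continuity.
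\end{proof}

\subsection{Lower bounds for frames}

Formula \eqref{eq:cal} also gives Theorems 3.13 and 3.14 of \cite{FL}, by the same averaging as there.

\begin{corollary}\label{cor:nec}
If $(T_\gamma g_j)$ is a frame with bounds $A,B$ and has the $1$-UCP, then
\[
 A\le C_g\le B\quad\text{a.e.}\qquad\text{and}\qquad BW(\mathcal{G})\ge\frac AB\,\mu(\ghat).
\]
In particular, the bandwidth is infinite unless $G$ is discrete.
\end{corollary}

\begin{proof}
By (U2), the limit in \eqref{eq:cal} equals $M(w_f)$, which lies between $A\mu(K)$ and $B\mu(K)$. Thus $A\le C_g\le B$ a.e. The Bessel inequality for $f=g_j$ gives $\|g_j\|^2\le B$, so
\[
 A\,\mu(\ghat)\le\int_{\ghat}C_g\,d\mu=\sum_{j\in J}b_j\|g_j\|^2\le B\cdot BW(\mathcal{G}).
\]
If $G$ is not discrete, then $\ghat$ is not compact and $\mu(\ghat)=\infty$.
\end{proof}

\section{Orthonormal bases of small bandwidth}

Without the $1$-UCP, the bandwidth bound fails \cite[Theorem 4.1]{FL}. The idea, due to Bownik and Rzeszotnik \cite{BR}, is to relabel a given basis by cosets of sparser lattices. In \cite{FL}, and again in \cite{VV}, the sublattices are first distributed among the frequency bands, and each band is then treated by an inductive coset decomposition. One can instead argue as in the proof that a countable set has measure zero.

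\begin{theorem}[F\"uhr--Lemvig]\label{thm:onb}
If $G$ contains lattices $\Gamma_0\supsetneq\Gamma_1\supsetneq\cdots$, then for every $\epsilon>0$ there is a GSI orthonormal basis of $L^2(G)$ with bandwidth less than $\epsilon$.
\end{theorem}

\begin{proof}
Let $\Omega$ be a fundamental domain of $\Gamma_0^\perp$, let $b=\mu(\Omega)$, and define $e_\beta$ for $\beta\in\Gamma_0^\perp$ by $\hat e_\beta=b^{-1/2}\mathbf{1}_{\Omega+\beta}$. By (F1), the vectors $T_\gamma e_\beta$ with $(\beta,\gamma)\in\Gamma_0^\perp\times\Gamma_0$ form an orthonormal basis. Enumerate this index set as $(\beta_n,\gamma_n)_{n\ge1}$, fix $m\ge1$, and cover it by the sets
\[
 X_n=\{\beta_n\}\times(\gamma_n+\Gamma_{m+n}).
\]
For $k<n$, the set $X_n$ is either contained in $X_k$ or disjoint from it. Hence the sets $X_n$ that lie in no earlier one form a partition. The basis is therefore the GSI system with generators $T_{\gamma_n}e_{\beta_n}$ and lattices $\Gamma_{m+n}$, taken over these $n$. Since $[\Gamma_0:\Gamma_k]\ge2^k$, its bandwidth is at most $\sum_{n\ge1}2^{-m-n}b=2^{-m}b$, which is less than $\epsilon$ for large $m$.
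\end{proof}

\section{An extension}\label{sec:ext}

Condition (U2) cannot be dropped from the implication (i)$\Rightarrow$(ii), since there are GSI orthonormal bases with $t_0\ne1$ \cite{BR}. It can be dropped from the converse. We are not aware of an earlier statement of this fact.

\begin{proposition}\label{prop:ext}
Assume that $(T_\gamma g_j)$ and $(T_\gamma h_j)$ are Bessel systems, or that $h_j=g_j$ for all $j$. If the equations \eqref{eq:t} hold, then the systems are dual frames if and only if \textup{(U1)} holds for every $f\in\cD$.
\end{proposition}

\begin{proof}
For dual frames $w_f$ is constant, so (U1) holds. Conversely, assume (U1). Neither \eqref{eq:lim} nor the equivalence of \eqref{eq:const} with duality used the dual $1$-UCP, so it suffices to deduce \eqref{eq:const} from \eqref{eq:lim}. Fix $f\in\cD$ and a complex number $\zeta$ with $|\zeta|=1$, and put
\[
 v=\operatorname{Re}\bigl(\zeta(w_f-\|f\|^2)\bigr),\qquad
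 p_n=\operatorname{Re}\bigl(\zeta(w_f^n-\|f\|^2)\bigr),\qquad
 q_n=\sum_{j\in J_n}|w_{f,j}| .
\]
The function $q=\sup_nq_n$ is bounded by a constant $R$. This follows from the Cauchy--Schwarz inequality in the Bessel case, and from $q=w_f$ and (U1) in the other case. The functions $q_n+p_n$ increase pointwise to $q+v$.

The polynomials $p_n$ are uniformly bounded, so their coefficient sequences are bounded in $\ell^2$. By \eqref{eq:lim}, each coefficient tends to zero. For $\phi\in\AP$, Bessel's inequality shows that the numbers $M(\alpha\phi)$, $\alpha\in\ghat$, are square summable. Therefore $M(p_n\phi)\to0$.

We show by induction that $q+kv\le R$ for all $k\ge0$, the case $k=0$ being known. Assume this for $k$, fix $n$, and let $u=q_n+p_n+kv-R\in\AP$. For $m\ge n$ we have $u\le q_m+p_m+kv-R\le p_m$. With $u_+=\max(u,0)$, this gives
\[
 M(u_+^2)=M(u\,u_+)\le M(p_mu_+)\longrightarrow0\qquad(m\to\infty),
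\]
so $u\le0$ by Lemma~\ref{lem:mean}(a). Letting $n\to\infty$ yields $q+(k+1)v\le R$.

As $q\ge0$, we obtain $kv\le R$ for all $k$, and so $v\le0$. Since $\zeta$ was arbitrary, \eqref{eq:const} follows.
\end{proof}

A variant of the example in \cite{BR} shows that (U1) does not follow from the equations.

\begin{example}
Let $G=\Z$ with counting measure. For $j\ge1$, let $\Gamma_j=2^j\Z$, and let $g_j=h_j$ be the indicator function of $\{2^{j-1}\}$. The system is the standard basis of $\ell^2(\Z)$ with the vector at $0$ removed, so it is Bessel but not a frame. Yet $t_0=\sum_{j\ge1}2^{-j}=1$, and if $\alpha\in\mathbb{R}/\Z$ has order $2^m$ with $m\ge1$, then
\[
 t_\alpha=\sum_{j\ge m}2^{-j}e^{-2\pi i\,2^{j-1}\alpha}=-2^{-m}+\sum_{j>m}2^{-j}=0 .
\]
\end{example}

\end{document}
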